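\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent Proof -- }{\hfill$\square$\par\medskip}
\newcommand{\PVI}{${\rm P}_{\rm VI}$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{\large\bf An elementary derivation of the Painlev\'e VI evaluation of the
density matrix for impenetrable bosons on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forrester, Frankel, Garoni and Witte showed that the ground state density matrix
of $N$ impenetrable bosons on a circle is given by a solution of the
$\sigma$-form of Painlev\'e VI. We give a short proof of this theorem, with its
boundary condition and its free Fermi counterpart, using only integration by
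parts and linear algebra. Three polynomials built from the orthogonal polynomials
of Lenard's Toeplitz determinant are shown to lie in a two-dimensional space. They
therefore satisfy one linear and one quadratic identity, and the extreme
coefficients of these evaluate each factor in the differential equation
separately. The recurrence in the number of particles comes from the same linear
identity.
\end{abstract}

\section{Introduction}

A gas of bosons confined to one dimension, with an infinitely strong contact
repulsion, has an explicitly known ground state \cite{Gi}. For $N$ particles on a
circle of circumference $L$ it is
\begin{equation}\label{wave}
  \psi_0(x_1,\dots,x_N)=(N!\,L^N)^{-1/2}\prod_{1\le j<k\le N}
  2\Big|\sin\frac{\pi(x_k-x_j)}{L}\Big| ,
\end{equation}
and dropping the absolute values gives the corresponding free Fermi state. The
momentum distribution, and with it the extent of any condensation, is read off
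from the Fourier coefficients of the density matrix
\begin{equation}\label{rho}
  \rho_N(x;x')=N\int_{[0,L]^{N-1}}\psi_0(x,x_2,\dots,x_N)\,
  \psi_0(x',x_2,\dots,x_N)\,dx_2\cdots dx_N .
\end{equation}

Lenard \cite{Le} expressed (\ref{rho}) as a Toeplitz determinant, and Jimbo, Miwa,
M\^ori and Sato \cite{JMMS} evaluated its thermodynamic limit by a Painlev\'e V
transcendent. The finite system was treated by Forrester, Frankel, Garoni and
Witte. Their main result \cite[Corollary 1]{FFGW} is that
\begin{equation}\label{sigma}
  \sigma_N(u):=u(u-1)\frac{d}{du}\log\rho_N(x;0),\qquad u=e^{2\pi ix/L},
\end{equation}
obeys the \PVI{} equation in $\sigma$-form
\begin{multline}\label{ode}
  u^2(u-1)^2(\sigma_N'')^2\\
  +\big[\sigma_N-(u-1)\sigma_N'+1\big]
  \Big\{4\sigma_N'(\sigma_N-u\sigma_N')
        -(N^2-1)\big[\sigma_N-(u-1)\sigma_N'\big]\Big\}=0 ,
\end{multline}
with the behaviour, as $x\to0^+$,
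\begin{equation}\label{bc}
  \sigma_N(u)=\frac{N^2-1}{12}(u-1)^2
  +\frac{(N^2-1)(i\xi N-2\pi)}{48\pi}(u-1)^3+{\rm O}\big((u-1)^4\big).
\end{equation}
Here $\xi=2$ for bosons and $\xi=0$ for fermions. They also found a third order
recurrence in $N$ \cite[Proposition 4]{FFGW}.

In \cite{FFGW} equation (\ref{ode}) is obtained by specialising a theorem of
Forrester and Witte \cite{FW1} on averages over $U(N)$. That theorem rests on
Okamoto's theory \cite{Ok} of the \PVI{} Hamiltonian, its B\"acklund
transformations, the Toda equation and the hypergeometric solutions. Two other
methods are closer to the one used here. Forrester and Witte \cite{FW2,FW3} connect
the same averages to \PVI{} through bi-orthogonal polynomials on the circle, which
together with their associated functions solve an isomonodromic linear system. For
the analogous weights on an interval, Dai and Zhang \cite{DZ}, Chen and Zhang
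\cite{CZ} and Min and Chen \cite{MC} reach the $\sigma$-form by ladder operators.
The latter is the most elementary route known to us. In the version of \cite{DZ} it
introduces four auxiliary integrals, relates them by three compatibility conditions
and a Toda equation, and then eliminates them.

These works allow general exponents in the weight. The weight belonging to
(\ref{rho}) has two special features which make a much shorter argument possible.
It can be taken to be even, and it is a step function times a trigonometric
polynomial vanishing at the steps. If that factor is moved from the weight onto the
orthogonal polynomial, the orthogonality relations can be differentiated, in the
angle or in the position of the steps, without producing any new term. A dimension
count then does the work of the Lax pair or the compatibility conditions. No
result from the theory of Painlev\'e equations is used.

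Section 2 recalls the determinant and derives (\ref{bc}). Section 3 contains the
proof of (\ref{ode}), and Section 4 that of the recurrence. In Section 5 we set out
which ingredients are taken from earlier work.

\section{Formulation of $\rho_N(x;0)$}

\subsection{The Toeplitz determinant}

For $0\le x\le L$ put
\[
  t=\pi x/L,\qquad c=\cos t,\qquad s=\sin t,\qquad a=e^{it},
\]
so that $u=a^2$. A dot denotes $d/dt$. Fix $\xi\in\R$, and on $[-\pi,\pi]$ define
the even functions
\[
  \epsilon(\theta)=\begin{cases}\xi-1,&|\theta|<t,\\ -1,&|\theta|\ge t,\end{cases}
  \qquad\quad w(\theta)=2(\cos\theta-c)\,\epsilon(\theta).
\]
The Fourier coefficients of $w$ are
\begin{equation}\label{moments}
  w_k=w_{-k}=2c\,\delta_{k,0}-\delta_{|k|,1}
  +\frac{\xi}{\pi}\int_{-t}^{t}(\cos\theta-c)\cos k\theta\,d\theta .
\end{equation}
They extend to entire functions of $t$, and so do the determinants
$D_n=\det[w_{j-k}]_{j,k=1}^n$, where $D_0=1$.

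By translation invariance $\rho_N(x;0)=\rho_N(x/2;-x/2)$. Insert (\ref{wave}) in
(\ref{rho}) and pass to the angles $2\pi x_j/L$. The factors involving $\pm x/2$
combine through
$4\sin\frac{\theta-t}{2}\sin\frac{\theta+t}{2}=2(c-\cos\theta)$. This equals $w$
when $\xi=0$, and its absolute value equals $w$ when $\xi=2$. Hence, with $n=N-1$,
\begin{equation}\label{toeplitz}
  \rho_N(x;0)=\frac1{L\,n!}\int_{[-\pi,\pi]^n}
  \prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2
  \prod_{j=1}^n w(\theta_j)\frac{d\theta_j}{2\pi}=\frac{D_{n}}{L}.
\end{equation}
The second equality is Heine's identity, obtained by expanding the two Vandermonde
determinants, and the result is Lenard's formula \cite{Le}. For other real $\xi$ we
take (\ref{toeplitz}) as the definition of $\rho_N$. Since
$u\,d/du=(2i)^{-1}d/dt$ and $u-1=2ias$, definition (\ref{sigma}) reads
\begin{equation}\label{sigmay}
  \sigma_N=a\,y,\qquad y:=s\,\dot D_{N-1}/D_{N-1}.
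\end{equation}

\subsection{The small-$x$ expansion}

The first two terms of (\ref{moments}) give a tridiagonal matrix $M(t)$ of size
$N-1$, with determinant $\sin Nt/\sin t$. The last term adds
$2\xi t^3/(3\pi)+{\rm O}(t^5)$ to every entry. Now $M(0)$ is the second difference
matrix, which sends the vector $\big(j(N-j)/2\big)_{j=1}^{N-1}$ to $(1,\dots,1)$.
The entries of $M(0)^{-1}$ therefore add up to $\sum_j j(N-j)/2=N(N^2-1)/12$, and
\begin{equation}\label{smallt}
  D_{N-1}=\frac{\sin Nt}{\sin t}
  \Big(1+\frac{\xi N(N^2-1)}{18\pi}\,t^3+{\rm O}(t^4)\Big).
\end{equation}
Thus
\[
  \sigma_N=\frac{u-1}{2i}\Big(-\frac{N^2-1}{3}\,t
  +\frac{\xi N(N^2-1)}{6\pi}\,t^2+{\rm O}(t^3)\Big),
\]
and substituting $2it=(u-1)-\frac12(u-1)^2+\cdots$ gives (\ref{bc}).

\section{Orthogonal polynomials and the $\sigma$-form}

By (\ref{smallt}), $D_n=n+1$ at $t=0$. Each identity we are after is one between
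meromorphic functions of $t$, and involves only finitely many of the $D_n$. It is
therefore enough to prove it for small $t>0$, where these $D_n$ are positive. We
assume this in the proofs. All polynomials below have real coefficients.

\subsection{The Szeg\H{o} relations}

Define a symmetric bilinear form by $\langle z^j,z^k\rangle=w_{j-k}$, and let
\[
  \Phi_n(z)=z^n+\ell_nz^{n-1}+\dots+r_n\qquad(\ell_0=0,\ r_0=1)
\]
be the monic polynomial orthogonal to $1,\dots,z^{n-1}$. Put
$h_n=\langle\Phi_n,\Phi_n\rangle=\langle\Phi_n,z^n\rangle=D_{n+1}/D_n$. All we need
from the general theory \cite[Ch.~XI]{Sz} is
\begin{equation}\label{szego}
  z\Phi_n(z)=\Phi_{n+1}(z)-r_{n+1}z^n\Phi_n(1/z),\qquad
  h_{n+1}=(1-r_{n+1}^2)h_n .
\end{equation}
We recall why these hold. The two sides of the first relation differ by an element
of ${\rm span}(z,\dots,z^n)$ which is orthogonal to that span, and so is zero. The
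second relation is Pythagoras' theorem applied to the first.

\subsection{A two-dimensional space of polynomials}

Let $v(z)=z^2-2cz+1=(z-a)(z-\bar a)$, so that $w=\epsilon\,v/z$ on
$z=e^{i\theta}$. For a polynomial $p$ define the real numbers
\[
  [p]_k=\frac1{2\pi}\int_{-\pi}^{\pi}\epsilon(\theta)\,p(e^{i\theta})\,
  e^{-ik\theta}\,d\theta ,
\]
and note that $[vq]_{k+1}=\langle q,z^k\rangle$. We work with
\[
  P_n:=v\,\Phi_n=z^{n+2}+\lambda_nz^{n+1}+\dots+r_n,\qquad \lambda_n=\ell_n-2c .
\]
Orthogonality becomes
\begin{equation}\label{gap}
  [P_n]_k=0\quad(1\le k\le n),\qquad [P_n]_{n+1}=h_n,\qquad
  [P_n]_{n+2}=-\ell_{n+1}h_n ,
\end{equation}
the last equation being $\langle\Phi_n,\Phi_{n+1}\rangle=0$.

The function $\epsilon$ is constant apart from its steps at $\theta=\pm t$, and
$P_n(e^{i\theta})$ vanishes there. So neither differentiation in $t$ nor
integration by parts in $\theta$ produces a boundary term. With
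$P_n'=\partial P_n/\partial z$, this means
\begin{equation}\label{rules}
  [\dot P_n]_k=\frac{d}{dt}[P_n]_k,\qquad [zP_n']_k=k\,[P_n]_k,\qquad
  [P_n']_k=(k+1)[P_n]_{k+1}.
\end{equation}

\begin{proposition}\label{key}
For $n\ge0$ define three polynomials of degree at most $n+1$ by
\[
  f=\dot P_n,\qquad g=zP_n'-(n+2)P_n,\qquad b=P_n'-(n+1)(1-r_n^2)P_{n-1},
\]
the last term being absent when $n=0$. Then
\begin{enumerate}
\item[\rm(i)] $sf+cg=b$;
\item[\rm(ii)] $f^2+g^2$ is palindromic, that is, unchanged by
$p(z)\mapsto z^{2n+2}p(1/z)$.
\end{enumerate}
\end{proposition}

\begin{pf}
Let $W$ be the real vector space of polynomials $p$ of degree at most $n+1$ with
$[p]_1=\dots=[p]_n=0$. Its dimension is at least two. If $p\in W$ vanishes at $a$,
it also vanishes at $\bar a$, so $p=vq$ with $\deg q\le n-1$. Then $q$ is orthogonal
to $1,\dots,z^{n-1}$, and $D_n\ne0$ forces $q=0$. It follows that
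\[
  E:W\to\C,\qquad E(p)=e^{-i(n+1)t/2}\,p(a),
\]
is an isomorphism of real vector spaces.

By (\ref{gap}) and (\ref{rules}), $f$, $g$ and $b$ lie in $W$. The only condition
which does not hold term by term is
$[b]_n=(n+1)\big(h_n-(1-r_n^2)h_{n-1}\big)=0$, and this is (\ref{szego}).
Differentiating $P_n(e^{it})=0$ in $t$, and using $P_n(a)=P_{n-1}(a)=0$, we find
\[
  f(a)=-iaP_n'(a),\qquad g(a)=aP_n'(a),\qquad b(a)=P_n'(a).
\]
As $(c-is)a=1$, the elements $sf+cg$ and $b$ of $W$ agree at $a$. This proves (i).

For (ii), write $p^*(z)=z^{n+1}p(1/z)$. Because $\epsilon$ is even,
$[p^*]_k=[p]_{n+1-k}$. So $p\mapsto p^*$ preserves $W$, and clearly
$E(p^*)=\overline{E(p)}$. The basis $C=E^{-1}(1)$, $S=E^{-1}(i)$ of $W$ therefore
satisfies $C^*=C$ and $S^*=-S$. Write $g=\alpha C+\beta S$ with $\alpha,\beta$
real. Since $E(f)=-iE(g)$, we have $f=\beta C-\alpha S$, and
\[
  f^2+g^2=(\alpha^2+\beta^2)(C^2+S^2)
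\]
is palindromic.
\end{pf}

\subsection{The differential equation}

The following values are read off from the definitions of $f,g,b$, with
(\ref{szego})--(\ref{rules}) used for the last column.
\[
\begin{array}{c|ccc}
  p & \text{coefficient of }z^{n+1} & p(0) & [p]_{n+1}\\[2pt] \hline
  \rule{0pt}{13pt}
  f & \dot\lambda_n & \dot r_n & \dot h_n\\[2pt]
  g & -\lambda_n & -(n+2)r_n & -h_n\\[2pt]
  b & 1+(n+1)r_n^2 & \text{(not needed here)} &
      \big((n+1)\ell_n-(n+2)\ell_{n+1}\big)h_n
\end{array}
\]
The first column together with (i), and the first two columns together with (ii),
give
\begin{align}
  s\dot\lambda_n-c\lambda_n&=1+(n+1)r_n^2,\label{lin}\\
  \dot\lambda_n^2+\lambda_n^2&=\dot r_n^2+(n+2)^2r_n^2.\label{quad}
\end{align}
The last column together with (i) gives
$s\dot h_n/h_n=c+(n+1)\ell_n-(n+2)\ell_{n+1}$. Since $D_n=h_0\cdots h_{n-1}$, this
telescopes to
\begin{equation}\label{logD}
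  s\,\dot D_n/D_n=nc-(n+1)\ell_n=-(n+2)c-(n+1)\lambda_n .
\end{equation}
The theorem of \cite{FFGW} is a rewriting of these three equations.

\begin{corollary}\label{main}
Let $N\ge1$ and $\xi\in\R$. The function $\sigma_N$ satisfies (\ref{ode}) wherever
$\rho_N(x;0)\ne0$, and has the expansion (\ref{bc}). This includes the free Fermi
case $\xi=0$. In the Bose case $\xi=2$, equation (\ref{ode}) holds for all
$0\le x\le L$, and
\begin{equation}\label{integrated}
  \rho_N(x;0)=\frac NL\exp\Big(2\pi i\int_0^{x/L}
  \frac{\sigma_N(e^{2\pi i\tau})}{e^{2\pi i\tau}-1}\,d\tau\Big).
\end{equation}
\end{corollary}

\begin{pf}
Take $n=N-1$ and drop the subscripts. Primes on $\sigma$ denote
$d/du=(2ia^2)^{-1}d/dt$. From (\ref{sigmay}),
\[
  \sigma'=\frac{y-i\dot y}{2a},\qquad \sigma-u\sigma'=\frac{a(y+i\dot y)}{2},
\]
where by (\ref{logD})
\[
  y=-(N+1)c-N\lambda,\qquad \dot y=(N+1)s-N\dot\lambda .
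\]
We form the sum and the product of $\sigma'$ and $\sigma-u\sigma'$. By (\ref{lin})
the sum is
\begin{equation}\label{sum}
  \sigma-(u-1)\sigma'=cy-s\dot y=-(N+1)+N(s\dot\lambda-c\lambda)=N^2r^2-1 .
\end{equation}
By (\ref{lin}) and (\ref{quad}), four times the product is
\begin{align}
  4\sigma'(\sigma-u\sigma')=y^2+\dot y^2
  &=(N+1)^2-2N(N+1)(s\dot\lambda-c\lambda)+N^2(\dot\lambda^2+\lambda^2)\notag\\
  &=(N^2-1)(N^2r^2-1)+N^2\dot r^2 .\label{product}
\end{align}
Finally, applying $-u\,d/du=\frac i2\,d/dt$ to (\ref{sum}) gives
\[
  u(u-1)\sigma''=iN^2r\dot r .
\]
Thus in (\ref{ode}) the first term is $-N^4r^2\dot r^2$, the factor in front of the
braces is $N^2r^2$, and the braces contain $N^2\dot r^2$. The equation follows.

The expansion (\ref{bc}) was proved in Section 2.2. For $\xi=2$ the integrand in
(\ref{toeplitz}) is positive almost everywhere, so $\rho_N(x;0)$ has no zeros.
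Integrating (\ref{sigma}) from $\rho_N(0;0)=N/L$ gives (\ref{integrated}).
\end{pf}

We add two remarks on the statement. First, the standard $\sigma$-form of \PVI{}
\cite{JM,Ok} is
\[
  H'\big(u(1-u)H''\big)^2+X^2=\prod_{k=1}^4(H'+\nu_k^2),\qquad
  X=H'\big[2H-(2u-1)H'\big]+\nu_1\nu_2\nu_3\nu_4 .
\]
Take $H=\sigma_N-\frac14(N^2-1)u+\frac12$ and
$(\nu_1,\dots,\nu_4)=\frac12(N-1,N+1,N-1,-N-1)$. The right side is then $Y^2$, where
$Y=(H'+\nu_1^2)(H'+\nu_2^2)$. One finds that
$X+Y=2H'[\sigma_N-(u-1)\sigma_N'+1]$, while $X-Y$ is half the expression in braces in
(\ref{ode}). So the standard form is (\ref{ode}) multiplied by $H'$.

Second, for $N\ge2$ the condition (\ref{bc}) singles out $\sigma_N$ among the
solutions analytic at $u=1$. Substitute $\sum_{k\ge2}\gamma_k(u-1)^k$, with
$\gamma_2=(N^2-1)/12$, in (\ref{ode}). For $k\ge3$ the coefficient of $(u-1)^k$ is
$4\gamma_2(k-3)(k+1)\gamma_k$ plus a polynomial in $\gamma_2,\dots,\gamma_{k-1}$.
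Hence $\gamma_3$ determines all the later coefficients.

\section{Recurrence in the number of particles}

We have not yet used the constant term of Proposition \ref{key}(i). It yields the
difference equation of \cite[Proposition 4]{FFGW}. For $\xi=2$ our $r_n$ is the
quantity called $\tilde r_n$ there, since the rotation $z\mapsto-z/a$ takes the
weight $|1+z||1+uz|$ of that paper to $|v(z)|$.

\begin{proposition}
For $n\ge1$ the density matrices $\rho_n=\rho_n(x;0)$ satisfy
$\rho_{n+2}\,\rho_n/\rho_{n+1}^2=1-r_n^2$. As meromorphic functions of $t$, the
$r_n$ are determined by
\begin{equation}\label{rec}
  B_{n+1}-B_n=2c+2r_nr_{n+1}\quad(n\ge0),\qquad
  B_n:=\frac{1-r_n^2}{r_n}\big[(n+2)r_{n+1}+nr_{n-1}\big],
\end{equation}
where $B_0=0$, and by the initial values
\[
  r_0=1,\qquad r_1=\frac{\pi-\xi(t-sc)}{2\pi c+2\xi(s-tc)} .
\]
\end{proposition}

\begin{pf}
The first assertion is the second relation of (\ref{szego}), and $r_1=-w_1/w_0$ is
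computed from (\ref{moments}). At $t=0$, equations (\ref{lin}) and (\ref{logD})
give $r_n^2=(n+1)^{-2}$. We may therefore divide by $r_n$, and for $n\ge1$ by
$1-r_n^2$. In particular (\ref{rec}) can be solved for $r_{n+2}$.

Comparing coefficients in the first relation of (\ref{szego}) gives
\begin{equation}\label{ell}
  \ell_{n+1}-\ell_n=r_nr_{n+1},
\end{equation}
and, for $n\ge1$,
$\Phi_n'(0)=r_{n-1}+r_n\ell_{n-1}=(1-r_n^2)r_{n-1}+r_n\ell_n$. Hence
$b(0)=\lambda_nr_n-n(1-r_n^2)r_{n-1}$, which is also true for $n=0$ with the last
term omitted. Proposition \ref{key}(i) at $z=0$ now reads
\begin{equation}\label{rdot}
  s\,\frac{\dot r_n}{r_n}=\ell_n+nc-n(1-r_n^2)\frac{r_{n-1}}{r_n} .
\end{equation}
On the other hand, subtract (\ref{lin}) at $n$ from (\ref{lin}) at $n+1$, and divide
by $\lambda_{n+1}-\lambda_n=r_nr_{n+1}$. This gives
\[
  s\,\frac{\dot r_n}{r_n}+s\,\frac{\dot r_{n+1}}{r_{n+1}}-c
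  =(n+2)\frac{r_{n+1}}{r_n}-(n+1)\frac{r_n}{r_{n+1}} .
\]
Insert (\ref{rdot}) for both derivatives and use (\ref{ell}). The terms in
$r_n/r_{n+1}$ cancel, leaving
\begin{equation}\label{magnus}
  B_n=2(\ell_n+nc).
\end{equation}
By (\ref{ell}), the first difference of (\ref{magnus}) is (\ref{rec}).
\end{pf}

\section{Discussion}

The results proved here are those of \cite{FFGW}, and several ingredients of the
proof are also inherited. The parameter $\xi$ and the use of the reflection
coefficients $r_n$ for this problem are in \cite{FFGW}, where the orthogonal
polynomials serve for the recurrence only. Equation (\ref{magnus}) is a case of a
relation of Magnus \cite{Ma2}, and equivalent recurrences were found by Adler and
van Moerbeke \cite{AvM}. Moving a polynomial factor from a weight onto its
orthogonal polynomials is Christoffel's device \cite[\S2.5]{Sz}. The principle that
derivatives of such polynomials keep most of their orthogonality goes back to
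Laguerre, and was applied to Painlev\'e equations by Magnus \cite{Ma1}. Proposition
\ref{key}(i) is a relation of this kind, akin to the spectral and deformation
derivatives of \cite{FW2}.

The step we have not seen elsewhere is Proposition \ref{key}(ii). It supplies the
second degree relation (\ref{quad}) directly, at a single value of $n$, and this is
what removes the elimination of auxiliary quantities. The Toda equation, an input
to the original proof, here appears in a trigonometric form as a by-product. Indeed
(\ref{sum}) says that for $N\ge2$
\[
  \sin^2t\;\frac{d^2}{dt^2}\log\big(\sin t\;\rho_N\big)=-N^2r_{N-1}^2
  =N^2\Big(\frac{\rho_{N+1}\,\rho_{N-1}}{\rho_N^2}-1\Big).
\]

The proof also shows why bosons and fermions obey the same equations. The height
$\xi$ of the step could enter (\ref{rules}) only through boundary terms, and these
vanish. After clearing denominators (\ref{ode}) is polynomial in $\xi$, so it holds
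for complex $\xi$ too. This recovers the equation for impenetrable anyons given by
Santachiara and Calabrese \cite{SC}.

The argument does rely on the two special features of the weight noted in the
Introduction, and we make no claim for the general exponents of \cite{FW1}. Nor have
we considered the separate evaluations in \cite[Section 4]{FFGW} for the harmonic
well and for Dirichlet and Neumann boundary conditions.

\end{document}
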